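\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{prop}{Proposition}
\newtheorem{corr}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem*{corr*}{Corollary}
\newtheorem*{defn}{Definition}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Aone}{{\mathbb{A}^1}}
\newcommand{\Gm}{{\mathbb{G}_m}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\ncl}[1]{\langle\!\langle #1 \rangle\!\rangle}

\title{On the Undecidability of $\Aone$-Contractibility for Smooth Affine Varieties}
\author{Claude}
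\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
From a finite presentation of a group $\Gamma$ we construct a smooth affine variety $X$ over $\QQ$ which is $\Aone$-contractible if and only if $\Gamma$ is trivial. It follows that no algorithm decides $\Aone$-contractibility of smooth affine varieties over $\QQ$, over $\RR$, or over any other formally real field, even in a fixed dimension. All the varieties we construct become $\Aone$-contractible after one simplicial suspension, and also after adjoining $\sqrt{-1}$.
\end{abstract}

\section{Introduction}

A finite simplicial complex is contractible exactly when it is acyclic and simply connected. The first condition can be checked by linear algebra. The second cannot be checked at all: by the theorem of Adian and Rabin \cite{adian,rabin}, no algorithm decides whether a finite presentation defines the trivial group. S.~P.~Novikov showed that the difficulty persists when the homology is known \cite{vkf}. Thus contractible complexes, and likewise spheres of dimension at least five, cannot be recognised algorithmically.

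There is a corresponding problem in algebraic geometry. A smooth variety $X$ over a field $k$ is \emph{$\Aone$-contractible} if $X \to \operatorname{Spec} k$ is an equivalence in the motivic homotopy category of Morel and Voevodsky \cite{mv}. Affine spaces are examples, and there are many others \cite{asok-doran}. Recognising such varieties is one of the main problems of the subject, in part because of its bearing on the cancellation problem; see the survey \cite{asok-ostvaer}. It has proved hard in individual cases. For instance, the Koras--Russell cubic was first shown to be contractible after suspension \cite{hko}, and a separate argument was needed to remove the suspension \cite{dubouloz-fasel}. One may ask whether some general procedure settles all such questions.

If singular varieties are allowed, then the classical answer carries over, since a simplicial complex can be assembled from affine simplices. For smooth varieties this is not possible. One can still prescribe the fundamental group of the manifold $X(\RR)$, and a non-trivial group obstructs $\Aone$-contractibility. The difficulty lies in the other direction. We must arrange that $X$ \emph{is} $\Aone$-contractible whenever the group is trivial, without knowing whether it is. Our main result does this. Recall that a field is \emph{formally real} if $-1$ is not a sum of squares in it.

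\begin{thm*}[Realisation Theorem; see Theorem \ref{thm:realisation}]
There is an algorithm which takes a finite presentation of a group $\Gamma$ and returns equations for a smooth affine variety $X$ over $\QQ$, with a rational point, such that:
\begin{enumerate}[(1)]
\item the simplicial suspension $\Sigma X$ is $\Aone$-contractible;
\item if $k \supset \QQ$ is not formally real, then $X_k$ is $\Aone$-contractible;
\item if $k$ is formally real, then $X_k$ is $\Aone$-contractible if and only if $\Gamma = 1$.
\end{enumerate}
The dimension of $X$ depends only on the numbers of generators and relators.
\end{thm*}

\begin{corr*}[Undecidability Theorem; see Theorem \ref{thm:undecidable}]
There is an integer $d_0$ with the following property. For $d \ge d_0$ and $k$ formally real, no algorithm decides, given a smooth affine $\QQ$-variety $X$ of dimension $d$, whether $X_k$ is $\Aone$-contractible. This remains true if we are promised that $\Sigma X$ and $X_{\QQ(\sqrt{-1})}$ are $\Aone$-contractible.
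\end{corr*}

In particular, the passage from stable to unstable contractibility is undecidable by itself. The two kinds of instance have the same motive and the same suspension spectrum, and both have contractible spaces of complex points.

Let us say what is not proved. We do not settle the decision problem over fields which are not formally real, such as $\mathbb{C}$. Part (2) of the Realisation Theorem shows that our varieties cannot do so. We have not tried to make $d_0$ small. We also make no claim that the $\Aone$-contractible members of our family are isomorphic to affine space.

Undecidability results in algebraic geometry have been obtained for the existence of automorphisms with a prescribed property \cite{poonen-aut} and for the existence of embeddings \cite{kbc}; see \cite{poonen} for a survey. Those two results rest on Hilbert's tenth problem, whereas we follow Novikov in starting from a group with vanishing homology. We know of no earlier undecidability result for $\Aone$-contractibility of smooth varieties.

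Several of our tools have precedents. The technique of treating fields that are not formally real by nilpotence, and the remaining ones by real realisation, was developed for motivic spectra by Bachmann \cite{bachmann-cons,bachmann-ret}; see \cite{abeh} for the unstable theory. Our varieties are iterated affine modifications \cite{kz}. The motivic homotopy theory of such modifications is studied in \cite{dpo,ado}, and they are interpreted as handle attachments in \cite{biregular}. Working with maps whose cofibre is contractible follows \cite{dubouloz-fasel}. The new step here is to attach a cell along an \emph{arbitrary word} in the generators, remaining among smooth affine varieties and in a way that can be repeated.

The paper is organised as follows. Section \ref{sec:abstract} contains a contractibility criterion for motivic spaces which receive a suitable map from $K \wedge \Gm \wedge \Gm$, where $K$ is an acyclic complex. In Section \ref{sec:cells} we show how to attach a cell to a smooth affine variety, provided that the attaching map is the track of the base point under a homotopy of the identity. In Section \ref{sec:wedge} we verify this proviso for all words in a wedge of spheres. This produces a variety for each presentation complex. In Section \ref{sec:main} we start from an acyclic presentation complex and make further words central, an operation which preserves acyclicity. The main theorems follow. One computation with equations is postponed to Appendix \ref{sec:filling}.

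\paragraph{Notations and Conventions}
Varieties and motivic spaces are over $\QQ$ unless another field is named, and all fields have characteristic zero. Pushouts and cofibres of motivic spaces are homotopy pushouts and cofibres. They may be computed in sheaves along monomorphisms. We write $B/A$ for the cofibre of $A \to B$, and $[A,B]$ for the set of pointed homotopy classes. The scheme $\Gm$ is pointed by $1$. We put
\[ \GG = \Gm \wedge \Gm, \qquad S^{3,2} = \Sigma \GG \simeq (\Aone/\{0,1\}) \wedge \GG, \qquad \Pi(X) = [S^{3,2}, X] = \pi_1 \Map_*(\GG, X). \]
Loops are multiplied from right to left.

\emph{Real realisation} is the functor from motivic spaces to ordinary spaces which preserves colimits and finite products and sends a smooth variety $X$ to $X(\RR)$; see \cite[Section 3.3]{mv} and \cite{di}. It sends $\GG$ to $S^0$ and $S^{3,2}$ to $S^1$.

\section{An Abstract Contractibility Criterion}
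\label{sec:abstract}

We shall not determine the motivic homotopy types of all the varieties we construct. The following weaker comparison is enough.

\begin{defn}
A map $A \to B$ of motivic spaces is \emph{good} if $B/A \simeq *$ and its real realisation is an equivalence.
\end{defn}

\begin{lemm} \label{lemm:good}
The class of maps with contractible cofibre is closed under composition, under products with a fixed space, and under pushouts of maps of diagrams. So is the class of good maps. If $B/A \simeq *$, then $\Sigma A \to \Sigma B$ is an equivalence.
\end{lemm}
\begin{proof}
Use the cofibre sequence $B/A \to C/A \to C/B$, the equivalence $(B \times W)/(A \times W) \simeq (B/A) \wedge W_+$, and the fact that cofibres commute with pushouts. Real realisation preserves products and pushouts. The last claim follows from the cofibre sequence $B/A \to \Sigma A \to \Sigma B$.
\end{proof}

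If $K$ is a pointed CW complex, then a pointed map $K \wedge \GG \to X$ is adjoint to a map $K \to \Map_*(\GG, X)$. It therefore induces a homomorphism $\pi_1 K \to \Pi(X)$.

\begin{prop} \label{prop:criterion}
Let $K$ be an acyclic pointed CW complex and $f: K \wedge \GG \to X$ a pointed map of motivic spaces over a field $k$. If $f$ has contractible cofibre and $\pi_1 K \to \Pi(X)$ is trivial, then $X \simeq *$.
\end{prop}
\begin{proof}
The adjoint of $f$ lifts to the universal cover of the base point component of $\Map_*(\GG, X)$. By obstruction theory, a pointed map from an acyclic complex to a simply connected space is null. Hence $f$ is null, and $X$ is a retract of the cofibre $X \vee \Sigma(K \wedge \GG)$ of $f$.
\end{proof}

The fundamental group of an acyclic complex is perfect. The next result thus shows that the second hypothesis is automatic if $k$ is not formally real.

\begin{prop} \label{prop:nilpotent}
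If $k$ is not formally real, then $\Pi(X)$ is nilpotent for every pointed motivic space $X$ over $k$.
\end{prop}
\begin{proof}
We use the following results of Morel \cite[Theorems 6.13 and 7.13, Section 3.1]{morel}. One has $\pi_1^{\Aone}(S^{3,2}) \cong \underline{K}_2^{MW}$, and the canonical map $\GG \to \pi_1^{\Aone}(S^{3,2})$ is the symbol $(a,b) \mapsto [a][b]$. A pointed map $\Sigma \Gm \to S^{3,2}$ is determined up to homotopy by the corresponding section of $\underline{K}_2^{MW}$ over $\Gm$. The elements $\langle a \rangle$ are central, and
\[ [a][1-a] = 0, \quad [ab] = [a] + \langle a \rangle [b], \quad [a][a] = [a][-1], \quad [a^2] = (1 + \langle -1 \rangle)[a], \quad \langle a^2 \rangle = 1. \]
Since $[1] = 0$, these relations imply that $[b^2][-1] = 0$.

For $a_i \in k^\times$, write $(a_1, \dots, a_m) \in [S^1, \Sigma \mathbb{G}_m^{\wedge m}]$ for the suspension of the corresponding point. Adding a fixed entry at either end is a group homomorphism. We claim that if $a \in k^\times$ is a sum of $s$ squares, then $(a, -1, \dots, -1)$ is trivial, where $-1$ occurs $s$ times. The case $s = 1$ was just noted. For the inductive step we may assume that $a = b^2 x$, where $x = 1 + c$ and $c \neq 0$ is a sum of $s-1$ squares. Then $[a][-1] = [x][-1]$, and
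\[ 0 = [x][-c] = [x][-1] + \langle -1 \rangle [x][c] = [x][-1] + [-x][c] - [-1][c]. \]
Now append $s-1$ entries $-1$. The last two terms become trivial by induction, which proves the claim. Let $\rho: S^0 \to \Gm$ be the point $-1$. Taking $a = -1$, we find that $\Sigma \rho^{\wedge m}$ is null for large $m$.

Given pointed maps $A \to \Omega X$ and $B \to \Omega X$, their commutator $A \times B \to \Omega X$ is null on $A \vee B$, and so factors through $A \wedge B$. By induction, an iterated commutator of $n$ elements of $\Pi(X) = [\GG, \Omega X]$ factors through the diagonal $\Delta_n: \GG \to \GG^{\wedge n}$. It remains to show that $\Sigma \Delta_n$ is null for large $n$.

Let $\delta: \Gm \to \Gm \wedge \Gm$ be the diagonal. The relation $[a][a] = [a][-1]$ gives $\Sigma \delta \simeq \Sigma(\id \wedge \rho)$. Up to permutations of the factors, $\Delta_n$ is a composite of $2n-2$ maps of the form $\delta \wedge \id$. Hence, again up to a permutation, $\Sigma \Delta_n \simeq \id_{\GG} \wedge \Sigma \rho^{\wedge (2n-2)}$. This is null for large $n$.
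\end{proof}

\section{Attaching Cells to Smooth Affine Varieties}
\label{sec:cells}

By a \emph{complete intersection} we mean a closed subscheme $X = V(f_1, \dots, f_c) \subset \A^n$, together with its equations, such that the Jacobian matrix has rank $c$ at every point of $X$. Thus $X$ is smooth and affine, though perhaps disconnected. We call $(n,c)$ the \emph{size} of $X$. Products of complete intersections are complete intersections.

All constructions below are effective. Each choice consists of a sufficiently large exponent, or of finitely many polynomials satisfying explicit congruences modulo a given ideal. Once such data are known to exist, they can be found by a search, since ideal membership is decidable.

\begin{defn}
A \emph{sweep} of a pointed variety $(X, x_0)$ is a morphism
\[ F: X \times \mathbb{G}_m^2 \times \Aone \to X \]
such that $F(x,u,t,a) = x$ whenever $a = 0$, or $u = 1$, or $t = 1$, or $(x,a) = (x_0,1)$. Its \emph{loop} is the pointed map $S^{3,2} \simeq (\Aone/\{0,1\}) \wedge \GG \to X$ given by $F(x_0,u,t,a)$.
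\end{defn}

We will attach a cell along the loop of any sweep. The geometric input is a lemma which completes a trivial family over $\Gm$ by a prescribed fibre at the origin.

\begin{lemm}[proof in Appendix \ref{sec:filling}] \label{lemm:filling}
Let $X$ and $B$ be complete intersections and $\beta: B \times \Gm \to X$ a morphism. There exist a complete intersection $E$, a smooth morphism $t: E \to \Aone$ and a closed immersion $\sigma: B \times \Aone \to E$ over $\Aone$ with the following properties.
\begin{enumerate}[(1)]
\item The open subscheme $E^\circ = t^{-1}(\Gm)$ is isomorphic over $\Gm$ to $X \times \A^r \times \Gm$ for some $r$. The projection $x: E^\circ \to X$ satisfies $x \circ \sigma = \beta$ on $B \times \Gm$.
\item The fibre $E_0 = t^{-1}(0)$ is isomorphic to $B \times \A^s$ for some $s$, with $\sigma$ inducing the zero section.
\item Suppose that $\beta$ does not depend on $t$, and let $M \ge 0$. Then we may arrange that $x$ extends to $E$, and that $\varphi \circ x$ is divisible by $t^M$ for every $\varphi \in \OO(X)$ with $\varphi \circ \beta = 0$.
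\end{enumerate}
The size of $E$ depends only on the sizes of $X$ and $B$.
\end{lemm}

For a motivic space $A$ with a map $\beta: A \times \Gm \to X$, let $\Phi(A)$ be the pushout of
\[ X \times \Gm \xleftarrow{(\beta, pr)} A \times \Gm \xrightarrow{pr} A. \]

\begin{lemm} \label{lemm:filling-good}
In the situation of Lemma \ref{lemm:filling}, the zero section $X \times \Gm \to E^\circ$ extends to a good map $\Phi(B) \to E$.
\end{lemm}
\begin{proof}
Put $W = \sigma(B \times \Aone)$, $W^\circ = W \cap E^\circ$ and $W_0 = W \cap E_0$. By (1), $\Phi(B)$ is equivalent under $X \times \Gm$ to $P = E^\circ \sqcup_{W^\circ} W$. We show that $P \to E$ is good.

Homotopy purity \cite[Section 3, Theorem 2.23]{mv} identifies the quotient of a smooth variety by the complement of a smooth closed subvariety with the Thom space of the normal bundle, naturally for transverse maps. It therefore identifies $P/E^\circ = W/W^\circ \to E/E^\circ$ with $\mathbb{P}^1 \wedge W_{0+} \to \mathbb{P}^1 \wedge E_{0+}$. This is an equivalence by (2), so $E/P \simeq *$.

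Next choose a smooth vector field on $E(\RR)$ which lifts $\partial/\partial t$ and is tangent to $W(\RR)$. Its flow defines an open collar $N$ of $E_0(\RR)$ such that $N \cap W(\RR)$ is a collar of $W_0(\RR)$. By (2), the inclusion $N \cap W(\RR) \to N$ is a homotopy equivalence, and it remains one after removing the locus $t = 0$. Comparing the open covers $E(\RR) = E^\circ(\RR) \cup N$ and $W(\RR) = W^\circ(\RR) \cup (N \cap W(\RR))$ shows that $E(\RR)$ is the homotopy pushout of $E^\circ(\RR) \leftarrow W^\circ(\RR) \to W(\RR)$.
\end{proof}

\begin{thm}[Cell Attachment] \label{thm:cell}
Let $X$ be a pointed complete intersection and $F$ a sweep of $X$ with loop $\ell$. There exist a pointed complete intersection $X'$ and a pointed morphism $j: X \to X'$ such that:
\begin{enumerate}[(1)]
\item $j$ extends to a good map $\Cone(\ell) \to X'$;
\item if $\ell_1$ is the loop of any sweep of $X$, then $j \circ \ell_1$ is the loop of a sweep of $X'$.
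\end{enumerate}
The size of $X'$ depends only on the size of $X$.
\end{thm}
\begin{proof}
We apply Lemma \ref{lemm:filling} twice, once for each of the variables $u$ and $t$ of $F$.

\emph{Construction.} Write $X = V(f_1, \dots, f_c) \subset \A^n$. The equations
\[ a(a-1) = 0, \qquad (1-a) f_i(x) + a x_i = 0 \quad (1 \le i \le c) \]
define a complete intersection $C \cong X \sqcup \A^{n-c}$. Let $\gamma: C \to X \times \Aone$ be $x \mapsto (x,0)$ on the first part, and constant with value $(x_0,1)$ on the second.

The coordinates of $F(x,u,t,a) - (1-a)x - a x_0$ are Laurent polynomials in $u$ and $t$ with coefficients in $\OO(X \times \Aone)$. All the coefficients vanish on the image of $\gamma$. Let $M$ bound the order of the poles in $u$. Apply Lemma \ref{lemm:filling}, including part (3), to $\gamma$ and $M$, calling the parameter $u$. We obtain a complete intersection $B$ with morphisms $u: B \to \Aone$, $(x,a): B \to X \times \Aone$ and $\sigma: C \times \Aone \to B$. By the choice of $M$, the formula
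\[ \beta(b,t) = F(x(b), u(b), t, a(b)) \]
extends across $u = 0$. The locus $B^\circ = \{u \neq 0\}$ is dense, so this defines a morphism $\beta: B \times \Gm \to X$. On $\sigma(X \times \Aone) \times \Gm$ it is the projection to $X$, and on $\sigma(\A^{n-c} \times \Aone) \times \Gm$ it is constant with value $x_0$. Indeed both statements hold for $u \neq 0$, by the definition of a sweep.

Now apply Lemma \ref{lemm:filling} to $\beta$ and call the result $X'$. Define $j: X \to X \times \A^r \times \Gm \subset X'$ by $j(x) = (x,0,1)$, and point $X'$ by $j(x_0)$.

\emph{Proof of (1).} Let $P = B^\circ \sqcup_{C \times \Gm} (C \times \Aone)$. The map $P \to B$ is good by the proof of Lemma \ref{lemm:filling-good}. So $\Phi(P) \to \Phi(B) \to X'$ is good, by Lemmas \ref{lemm:good} and \ref{lemm:filling-good}. It remains to identify $\Phi(P)$ with $\Cone(\ell)$ under $X$.

Projecting away the affine space factor of $B^\circ$ and the component $\A^{n-c}$ of $C$ gives an equivalence from $P$ to the sheaf
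\[ \bar P = (X \times \A^1_a \times \Gm) \sqcup_{(X \sqcup *) \times \Gm} \big((X \sqcup *) \times \A^1_u\big). \]
Here $X$ is attached at $a = 0$ and $*$ at $(x_0,1)$. The restriction of $\beta$ to $P \times \Gm$ factors through $\bar P \times \Gm$. The sheaf $\bar P$ contains a copy of $X$ at $(a,u) = (0,1)$. Over $x_0$ it also contains
\[ \Theta = (\A^1_a \times \Gm) \sqcup_{\{0,1\} \times \Gm} (\{0,1\} \times \A^1_u), \]
which we point by $(a,u) = (0,1)$. The inclusion $X \vee \Theta \to \bar P$ is an equivalence. To see this, put $Q = (\A^1_a \times \Gm) \sqcup_{\{0\} \times \Gm} \A^1_u$. Then $Q$ is contractible and $\bar P = (X \times Q) \sqcup_Q \Theta$. We conclude that $\Phi(P) \simeq \Phi(X \vee \Theta)$.

On $X \times \Gm$ the map $\beta$ is the projection, so $\Phi(X) \simeq X$. It follows that $\Phi(X \vee \Theta)$ is the pushout of
\[ X \xleftarrow{\beta} \Theta \wedge (\Gm)_+ \xrightarrow{pr} \Theta. \]
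The two lines $\{0,1\} \times \A^1_u$ and the line $\A^1_a \times \{1\}$ form a contractible subsheaf of $\Theta$. Collapsing it gives an equivalence $\Theta \to (\Aone/\{0,1\}) \wedge \Gm$. By our description of $\beta$, the left hand map above is the composite
\[ \Theta \wedge (\Gm)_+ \to \Theta \wedge \Gm \xrightarrow{\simeq} S^{3,2} \xrightarrow{\ell} X. \]
Finally the pushout of $\Gm \leftarrow (\Gm)_+ \to S^0$ is contractible, and hence so is its smash product with $\Theta$. Thus $\Phi(X \vee \Theta)$ is the pushout of $X \leftarrow S^{3,2} \to *$, as required.

\emph{Proof of (2).} We use a device familiar from the theory of sprays \cite{gromov}. Let $F_1$ be a sweep of $X$. Write $g$ for its variable in $\mathbb{G}_m^2$, and keep $t$ for the function on $X'$. On $X \times \A^r \times \Gm \subset X'$ put
\[ F_1'((x,y,t), g, a) = (F_1(x, g, t^L a), y, t). \]
Let $\psi$ be one of the coordinate functions of $X'$. Since $F_1(x,g,0) = x$, we have
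\[ \psi(F_1(x,g,a'), y, t) = \psi(x,y,t) + a' \psi_1, \qquad \psi_1 \in \OO(X' \times \mathbb{G}_m^2)[t^{-1}][a']. \]
For large $L$ this becomes regular on substituting $a' = t^L a$. Hence $F_1'$ extends to $X'$. The base point lies over $t = 1$, where $F_1'$ agrees with $F_1$. So $F_1'$ is a sweep, and its loop is $j \circ \ell_1$.
\end{proof}

\section{The Case of a Wedge of Spheres: Realising Words}
\label{sec:wedge}

To use Theorem \ref{thm:cell} we need a first variety with enough sweeps. Consider
\[ Z_n = \{ (z, y_1, \dots, y_n) \in \A^{n+1} : (z - i, y_i) \neq (0,0) \text{ for } i = 1, \dots, n \}, \]
pointed by $e = (0, 1, \dots, 1)$. Put $p_i = 1 - z/i$, and let $S_i \subset Z_n$ be the locus where $y_j = 1$ for all $j \neq i$. The coordinates $(p_i, y_i)$ identify $S_i$ with $\A^2 \setminus 0$, pointed by $(1,1)$.

\begin{lemm} \label{lemm:wedge}
The map $S_1 \vee \dots \vee S_n \to Z_n$ is an equivalence.
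\end{lemm}
\begin{proof}
The projection $Z_n \to Z_{n-1}$ has the section $y_n = 1$, and over $\{z \neq n\}$ it is a trivial $\Aone$-bundle. Put $U = \Aone \setminus \{1, \dots, n-1\}$. The open sets $\{z \neq n\}$ and $V = U \times \A^{n-1}$ cover $Z_{n-1}$. Zariski descent therefore gives $Z_n \simeq Z_{n-1} \sqcup_V Z_n|_V$. In the same way $S_n \simeq \Aone \sqcup_U S_n|_U$, where $\Aone$ is the line $y_1 = \dots = y_n = 1$. Since $Z_n|_V = S_n|_U \times \A^{n-1}$, we get
\[ Z_n \simeq Z_{n-1} \sqcup_U S_n|_U \simeq Z_{n-1} \sqcup_{\Aone} S_n \simeq Z_{n-1} \vee S_n. \]
Now use induction, starting from $Z_0 = \Aone$.
\end{proof}

For each $i$ there are two actions of the additive group on $Z_n$:
\[ \lambda_i(c): z \mapsto z - i c\, y_1 \cdots y_n, \qquad \mu_i(c): y_i \mapsto y_i + c\, p_i. \]
Coordinates not displayed are fixed. Both preserve $S_i$, where they are the elementary transformations $p_i \mapsto p_i + c y_i$ and $y_i \mapsto y_i + c p_i$.

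Let $\mathcal{E}$ be the free product of $2n$ copies of the additive group $\QQ[u^{\pm 1}, t^{\pm 1}]$, one for each of these actions. For $g \in \mathcal{E}$, let $g(a)$ be the automorphism of $Z_n \times \mathbb{G}_m^2 \times \Aone$ obtained by multiplying all the parameters in $g$ by $a$. Then $g \mapsto g(a)$ is a homomorphism, and $g(0) = \id$. Let $\mathcal{H} \subset \mathcal{E}$ be the subgroup of those $g$ such that $g(1)$ fixes $e$, and $g(a) = \id$ whenever $u = 1$ or $t = 1$. Each $g \in \mathcal{H}$ defines a sweep of $Z_n$, with loop $\ell_g = g(a)e$.

\begin{lemm} \label{lemm:words}
The map $\mathcal{H} \to \Pi(Z_n)$, $g \mapsto [\ell_g]$, is a homomorphism. For each $i$ there is $h_i \in \mathcal{H}$ such that $\ell_{h_i}$ is an equivalence $S^{3,2} \to S_i$.
\end{lemm}
\begin{proof}
For $g, g' \in \mathcal{H}$ consider the map $(a,a') \mapsto g(a) g'(a') e$. It is constant if $u = 1$ or $t = 1$. On the sides $a = 0$, $a' = 1$ and $a = a'$ of a triangle in $\A^2$, it restricts to $\ell_{g'}$, $\ell_g$ and $\ell_{gg'}$ respectively. This proves the first claim.

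For the second, put
\[ g_1 = \mu_i\!\left(\frac{t-1}{u}\right) \lambda_i(u-1), \qquad g_2 = \lambda_i\!\left(\frac{u-1}{t}\right) \mu_i(t-1). \]
Both $g_1(1)$ and $g_2(1)$ send $e$ to the point $(u,t)$ of $S_i = \A^2 \setminus 0$. Moreover $g_1(a) = g_2(a)$ if $u = 1$ or $t = 1$. So $h_i = g_1^{-1} g_2$ lies in $\mathcal{H}$.

Cover $\A^2 \setminus 0$ by $U_1 = \{u \neq 0\}$ and $U_2 = \{t \neq 0\}$. The path $c_2(a) = g_2(a)e$ from $e$ to $(u,t)$ is defined on all of $U_2$. The path $c_1(a) = g_1(a)^{-1}(u,t)$ from $(u,t)$ to $e$ is defined on all of $U_1$. These are null-homotopies of the two inclusions. They show that the identity of $\A^2 \setminus 0$ is homotopic to the composite
\[ \A^2 \setminus 0 \simeq U_2 \sqcup_{\mathbb{G}_m^2} U_1 \xrightarrow{\partial} * \sqcup_{\mathbb{G}_m^2} * \xrightarrow{c_1 \cdot c_2} \A^2 \setminus 0. \]
The map $(a,a') \mapsto g_1(a)^{-1} g_2(a') e$ restricts to $c_2$, $c_1$ and $\ell_{h_i}$ on the sides of the same triangle as before. Hence $c_1 \cdot c_2 \simeq \ell_{h_i} \circ \kappa$, where $\kappa: * \sqcup_{\mathbb{G}_m^2} * \to \Sigma \GG$ is the quotient map. Now $\kappa \partial$ is the standard equivalence from the join $\A^2 \setminus 0 \simeq \Gm * \Gm$ to $\Sigma \GG$. Since $\ell_{h_i} \kappa \partial \simeq \id$, the map $\ell_{h_i}$ is an equivalence.
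\end{proof}

\begin{prop} \label{prop:presentation}
Let $K$ be the $2$-complex of a presentation with $n$ generators and $r$ relators. There exist a pointed complete intersection $X$ and a pointed good map $K \wedge \GG \to X$, such that the image in $\Pi(X)$ of every word in the generators is the class of the loop of a sweep. The size of $X$ depends only on $n$ and $r$. If $r = 0$, the map is an equivalence.
\end{prop}
\begin{proof}
Suppose first that $r = 0$. By Lemmas \ref{lemm:wedge} and \ref{lemm:words}, the $\ell_{h_i}$ define an equivalence $K \wedge \GG \to Z_n$, and a word $w$ is represented by the sweep $F$ associated with $w(h_1, \dots, h_n)$. We only need to make $Z_n$ affine. The equations
\[ y_i v_i + p_i v_i' = 1 \quad (1 \le i \le n) \]
define a complete intersection $X \subset \A^{3n+1}$. The projection $q: X \to Z_n$ is a torsor under a vector bundle, and so an equivalence. Choose a rational point $x_0$ above $e$.

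Lifts of $F \circ (q \times \id)$ along $q$ are the sections of a vector bundle torsor over the affine scheme $X \times \mathbb{G}_m^2 \times \Aone$. Consider the reduced closed subscheme where $a = 0$, $u = 1$, $t = 1$ or $(x,a) = (x_0,1)$. Over it, the projection to $X$ is such a lift. By affineness this section extends to the whole scheme, and the extension is a sweep of $X$ lifting $F$.

For general $r$ we add one relator $w$ at a time, applying Theorem \ref{thm:cell} to a sweep whose loop $\ell$ represents $w$. If $K'$ is obtained from $K$ by attaching a $2$-cell along $w$, then the composite $K' \wedge \GG \to \Cone(\ell) \to X'$ is good by Lemma \ref{lemm:good}. Part (2) of the theorem provides the sweeps of $X'$.
\end{proof}

\paragraph{Remark.} The composite $\pi_1 K \to \Pi(X) \to \pi_1 X(\RR)$ is an isomorphism. Thus every finitely presented group is a retract of $[S^{3,2}, X]$ for some smooth affine $\QQ$-variety $X$, in contrast with Proposition \ref{prop:nilpotent}.

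\section{Central Words and the Undecidability Theorem}
\label{sec:main}

A presentation complex can be acyclic only if it has as many relators as generators, and the Adian--Rabin theorem does not supply such presentations. We therefore begin with a standard acyclic complex and treat the remaining relators differently. Instead of killing them, we make them central.

\begin{prop} \label{prop:central}
Let $K$ be an acyclic finite presentation complex and $w_1, \dots, w_m$ words in its generators. Put $Q = \pi_1 K/\ncl{w_1, \dots, w_m}$. There is a pointed complete intersection $X$ such that:
\begin{enumerate}[(1)]
\item $\Sigma X \simeq *$;
\item $X_k \simeq *$ if $Q = 1$, and also if $k$ is not formally real;
\item $\pi_1 X(\RR)$ surjects onto $Q$.
\end{enumerate}
The size of $X$ depends only on $m$ and the number of cells of $K$.
\end{prop}
\begin{proof}
Let $K \wedge \GG \to X_0$ be given by Proposition \ref{prop:presentation}. The same proposition, for one generator and no relators, gives a pointed complete intersection $S$ with a sweep whose loop $\iota: S^{3,2} \to S$ is an equivalence.

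We construct pointed morphisms $X_0 \to X_1 \to \dots \to X_m$ such that every word is represented by a sweep on each $X_i$. The product of two sweeps is a sweep, so $(w_i, \iota) \in \Pi(X_{i-1} \times S)$ is represented by a sweep. Apply Theorem \ref{thm:cell} to it. We obtain $X_i$ and a good map
\[ C_i := \Cone\big((w_i, \iota): S^{3,2} \to X_{i-1} \times S\big) \to X_i. \]
The morphism $X_{i-1} \to X_i$ is the one through $X_{i-1} \times \{*\}$. Sweeps of $X_{i-1}$ extend to $X_{i-1} \times S$ by the identity of $S$, and then to $X_i$ by part (2) of the theorem. Put $X = X_m$.

We claim that $K \wedge \GG \to X_i$ has contractible cofibre for all $i$. Since $K$ is acyclic, $\Sigma K$ is contractible. So by Lemma \ref{lemm:good} the claim for $i$ implies that $\Sigma X_i \simeq *$. The claim holds for $i = 0$; assume it for $i-1$. Then
\[ (X_{i-1} \times S)/X_{i-1} = (X_{i-1})_+ \wedge S \simeq (\Sigma X_{i-1} \vee S^1) \wedge \GG, \]
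and the projection from this space to $S$ is an equivalence. Its composite with $(w_i, \iota)$ is $\iota$, also an equivalence. Hence $C_i/X_{i-1} \simeq *$, and the claim for $i$ follows from Lemma \ref{lemm:good}. In particular we have proved (1).

For (2), let $I$ be the image of $\pi_1 K$ in $\Pi(X_k)$. It is a perfect group, and by Proposition \ref{prop:criterion} it suffices to show that it is trivial. If $k$ is not formally real, this follows from Proposition \ref{prop:nilpotent}. In general, the element $(1,\iota)$ of $\Pi(X_{i-1}) \times \Pi(S)$ commutes with the first factor, and $(w_i, \iota)$ becomes trivial in $\Pi(X_i)$. So the image of $w_i$ is central in $I$. If $Q = 1$, then these central elements normally generate $I$. Thus $I$ is abelian, and therefore trivial.

For (3), note that $X_0(\RR) \simeq K$, and that $X_i(\RR)$ is equivalent to the space obtained from $X_{i-1}(\RR) \times S^1$ by attaching a $2$-cell along $(w_i, \iota)$. By van Kampen's theorem,
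\[ \pi_1 X_i(\RR) \cong \big(\pi_1 X_{i-1}(\RR) \times \ZZ\iota\big)/\ncl{(w_i, \iota)}. \]
This group surjects onto $\pi_1 X_{i-1}(\RR)/\ncl{w_i}$. The result follows by induction.
\end{proof}

It remains to put an arbitrary presentation into this form. We use Higman's group
\[ H = \langle a, b, c, d \mid a^{-1} b a = b^2,\ b^{-1} c b = c^2,\ c^{-1} d c = d^2,\ d^{-1} a d = a^2 \rangle. \]
The element $a$ has infinite order; see \cite{higman} or \cite[I.1.4]{serre}. It normally generates $H$, since $a = 1$ forces $b$, $c$ and $d$ to be trivial in turn. The relators abelianise to $-b, -c, -d, -a$, so the presentation complex is acyclic.

\begin{lemm} \label{lemm:groups}
Given a presentation of a group $\Gamma$ with $n$ generators and $r$ relators, let $K$ be the wedge of $3n$ copies of the presentation complex of $H$. One can compute words $w_1, \dots, w_{3r}$ such that $Q = \pi_1 K/\ncl{w_1, \dots, w_{3r}}$ is trivial if and only if $\Gamma$ is.
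\end{lemm}
\begin{proof}
Let $\Gamma' = \Gamma * \Gamma * \Gamma$. Each generator of $\Gamma$ has three copies $x, x', x''$ in $\Gamma'$. Replace them by $xx'$, $x'x''$ and $xx'x''$; this is a change of basis of the free group. We get a presentation of $\Gamma'$ with generators $s_1, \dots, s_{3n}$ and $3r$ relators. By the normal form in a free product, each $s_i$ is either trivial or of infinite order.

Let $a_i$ be the element $a$ in the $i$-th copy of $H$. Define the $w_j$ by substituting $a_i$ for $s_i$ in the relators of $\Gamma'$. Then $Q$ is obtained from $\Gamma'$ by successively adjoining copies of $H$ and imposing $a_i = s_i$. If $s_i = 1$, this step kills the new copy of $H$ and changes nothing. Otherwise it is an amalgamated product over $\ZZ$, into which the previous group embeds. Hence $\Gamma'$ embeds in $Q$, and $Q = 1$ if $\Gamma = 1$.
\end{proof}

\begin{thm}[Realisation] \label{thm:realisation}
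From a finite presentation of a group $\Gamma$ one can compute a pointed complete intersection $X$ over $\QQ$ with $\Sigma X \simeq *$ and the following property. For a field $k \supset \QQ$, the variety $X_k$ is $\Aone$-contractible if and only if $\Gamma = 1$ or $k$ is not formally real. The size of $X$, and hence its dimension, depends only on the numbers of generators and relators.
\end{thm}
\begin{proof}
Apply Proposition \ref{prop:central} to the complex and words of Lemma \ref{lemm:groups}. It only remains to show that $\Gamma = 1$ if $k$ is formally real and $X_k \simeq *$.

The set of motivic homotopy classes of maps $X_k \to X_k$ is the filtered colimit of the corresponding sets over the finitely generated $\QQ$-subalgebras $A \subset k$ \cite[Proposition C.7]{hoyois}. So the identity of $X_A$ is homotopic to the constant map for some $A$. This algebra maps to a real closure of $k$, and hence by Tarski's transfer principle it maps to $\RR$. Base change and real realisation now show that $X(\RR)$ is contractible. By Proposition \ref{prop:central}(3) we have $Q = 1$, and so $\Gamma = 1$.
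\end{proof}

Note that $X$ is geometrically connected, since $X_{\mathbb{C}}$ is $\Aone$-contractible. It is thus a variety in the usual sense.

\begin{thm}[Undecidability] \label{thm:undecidable}
There is an integer $d_0$ such that for every $d \ge d_0$ there is a computable sequence $Y_1, Y_2, \dots$ of smooth affine $\QQ$-varieties of dimension $d$ with the following properties. For all $i$, both $\Sigma Y_i$ and $(Y_i)_{\QQ(\sqrt{-1})}$ are $\Aone$-contractible. For every formally real field $k$, the variety $(Y_i)_k$ is $\Aone$-contractible if and only if the $i$-th Turing machine halts.
\end{thm}
\begin{proof}
There is a computable sequence of finite presentations, with fixed numbers of generators and relators, such that the $i$-th group is trivial if and only if the $i$-th Turing machine halts. It is obtained by applying the Adian--Rabin construction to a fixed finitely presented group whose word problem encodes the halting problem; see \cite{rabin} and \cite[Sections 2 and 3]{miller}. Theorem \ref{thm:realisation} turns these presentations into varieties of a common dimension $d_0$. Multiply them by $\A^{d-d_0}$.
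\end{proof}

\appendix
\section{Filling in a Fibre: Proof of Lemma \ref{lemm:filling}}
\label{sec:filling}

We pass to coordinates on a thin tube around the graph of $\beta$. The computation is of the kind used in Néron desingularisation and in Tougeron's implicit function theorem; see \cite{artin}.

Write $X = V(f) \subset \A^n$ with $f = (f_1, \dots, f_c)$, and $B = V(g) \subset \A^m$ with $g = (g_1, \dots, g_d)$. Let $b$ denote the coordinates on $\A^m$ and put $\Lambda = \QQ[b, t^{\pm 1}]$. Lift $\beta$ to a vector $\tilde\beta \in \Lambda^n$. Let $J$ be the Jacobian matrix of $f$ evaluated at $\tilde\beta$. It is surjective over the affine scheme $B \times \Gm$, so there is an $n \times c$ matrix $J'$ over $\Lambda$ with $JJ' \equiv 1$ modulo $(g)$.

Introduce new variables $\xi \in \A^n$, $\zeta \in \A^c$ and $\eta \in \A^d$. For an integer $N \ge 1$ to be chosen, put
\[ \omega = \xi + J'(\zeta - J\xi), \qquad x = \tilde\beta + t^N \omega, \qquad y = t^N(\zeta - J\xi). \]
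For $t \neq 0$ the substitution $(\xi, \zeta) \mapsto (x,y)$ is invertible, with inverse
\[ \xi = t^{-N}(x - \tilde\beta - J'y), \qquad \zeta = t^{-N} y + J\xi. \]

Since $\beta$ takes values in $X$, we have $f(\tilde\beta) = A_0 g$ for a matrix $A_0$ over $\Lambda$. Also
\[ J\omega = \zeta + (JJ' - 1)(\zeta - J\xi) = \zeta + A_1 g \]
for a matrix $A_1$ over $\Lambda[\xi, \zeta]$. Taylor expansion in an auxiliary variable $\tau$ gives
\[ f(\tilde\beta + \tau\omega) = f(\tilde\beta) + \tau J\omega + \tau^2 A_2(\tau), \]
where $A_2$ has entries in $\Lambda[\xi, \zeta, \tau]$ and vanishes for $\xi = \zeta = 0$. None of $A_0, A_1, A_2$ depends on $N$. Modulo the entries of $g - t^{2N}\eta$ we find
\begin{equation} \label{eq:taylor}
f(x) \equiv t^N(\zeta + R), \qquad \text{where } R = t^N\big(A_0\eta + t^N A_1 \eta + A_2(t^N)\big).
\end{equation}
Choose $N$ larger than the orders of the poles of $A_0, A_1, A_2$ in $t$. Then the entries of $R$ are polynomials divisible by $t$. Define $E$, in the affine space with coordinates $(t, b, \xi, \zeta, \eta)$, by the $d + c$ equations
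\[ g(b) = t^{2N}\eta, \qquad \zeta + R = 0. \]
The numbers of variables and equations depend only on $n, c, m, d$.

For $t \neq 0$ use the coordinates $(t, b, x, y, \eta)$. By \eqref{eq:taylor}, the equations are equivalent to $\eta = t^{-2N} g(b)$ and $f(x) = 0$. Thus $E^\circ \cong X \times \A^{m+c} \times \Gm$. For $t = 0$ the equations become $g(b) = 0$ and $\zeta = 0$, so $E_0 = B \times \A^{n+d}$. In both cases the Jacobian matrix with respect to the variables other than $t$ has rank $d + c$. Hence $E$ is a complete intersection and is smooth over $\Aone$.

The vector $R$ vanishes for $\xi = \zeta = \eta = 0$, so $\sigma(b,t) = (t,b,0,0,0)$ defines a closed immersion $B \times \Aone \to E$. It satisfies $x \circ \sigma = \beta$, and over $t = 0$ it is the zero section. This proves (1) and (2).

If $\beta$ does not depend on $t$, choose $\tilde\beta$ and $J'$ independent of $t$, and take $N \ge M$. Then $x$ is polynomial, so it extends to $E$. It takes values in $X$ because $E^\circ$ is dense. If $\varphi \circ \beta = 0$, then any polynomial lift of $\varphi$ satisfies $\varphi(\tilde\beta) \in (g)$ and $\varphi(x) \equiv \varphi(\tilde\beta)$ modulo $t^N$. Since $g = t^{2N}\eta$ on $E$, the function $\varphi \circ x$ is divisible by $t^N$. This proves (3). \qed

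\end{document}
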